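\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{csquotes}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\simv}{\mathrm{sim}}
\newcommand{\disv}{\mathrm{dis}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\epsilon}

\title{Hierarchical Clustering: How Much Better than Average-Linkage?}
\author{Claude}
\date{Autonomous unpublished manuscript}

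\begin{document}
\maketitle

\begin{abstract}
Scale the two standard maximization objectives for Hierarchical Clustering (HC) so that a perfect tree has value $1$. Average-Linkage, like a random tree, then guarantees $\frac13$ for similarities and $\frac23$ for dissimilarities. \citet{CCN} showed that one can do slightly better when the optimum is nearly perfect. We determine, up to constant factors, how much better one can do at \emph{every} value of the optimum. If the optimum exceeds the baseline by a constant $\eps$, we exceed it by $0.22\,\eps$ for similarities and by $\Omega(\eps/\log(1/\eps))$ for dissimilarities. If the optimum is $1-\delta$, we obtain $1-O(\sqrt\delta)$ for both. The first bound is trivially optimal up to a constant, and the other three are optimal under the Unique Games Conjecture or the Small-Set Expansion Hypothesis. In particular, the two objectives behave differently: a constant fraction of the advantage over the baseline can be recovered for similarities, but not for dissimilarities.
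\end{abstract}

\section{Introduction}
Hierarchical Clustering (HC) organizes $n$ datapoints as the leaves of a rooted binary tree, whose nodes describe the data at all scales at once. In practice the tree is usually built by a merging rule such as Average-Linkage. To compare such rules, \citet{Dasgupta} proposed to charge a pair $i,j$ of similarity $w_{ij}$ according to the size of the smallest cluster $T_{ij}$ containing both points. Two maximization objectives grew out of this proposal. \citet{MW} maximize $\sum w_{ij}(n-|T_{ij}|)$ for similarity weights, and \citet{CKMM} maximize $\sum w_{ij}|T_{ij}|$ for dissimilarity weights. We scale the weights to sum to $1$ and use the following equivalent forms, with values in $[0,1]$:
\begin{align}
\simv(T)&=\sum_{i<j}w_{ij}\,\frac{n-|T_{ij}|}{n-2},\tag{\texttt{similarity-HC}}\\
\disv(T)&=\sum_{i<j}w_{ij}\,\frac{|T_{ij}|-2}{n-2}.\tag{\texttt{dissimilarity-HC}}
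\end{align}
A random tree has expected value $\frac13$ and $\frac23$ respectively, and we call these numbers the \emph{baselines}. \citet{CCN} proved that Average-Linkage can be stuck at the baseline even when $\OPT=1-o(1)$. Their main theorems beat it, with approximation ratios $0.336379$ and $0.667078$. The best published ratios are now $0.585$ \citep{AAV} and $0.74$ \citep{NYA}.

A ratio leaves much of the comparison with Average-Linkage open. The ratio $0.585$ promises nothing beyond the baseline when $\OPT\le0.569$, and the ratio $0.74$ promises nothing beyond it when $\OPT\le0.9$. Neither promises a nearly perfect tree when one exists. This leads to the question we study: \emph{given the value of the optimum, how good a tree can be found efficiently?}

\paragraph{Our Contributions.}
We answer this question up to constant factors, both in the distance from the baseline and in the distance from $1$. Our main result concerns similarities.

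\begin{displayquote}
\emph{For every constant $\eps>0$, if the optimum of similarity-HC is at least $\frac13+\eps$, a tree of value $\frac13+0.22\,\eps$ can be found in polynomial time. If the optimum is $1-\delta$, a tree of value $1-2\sqrt\delta$ can be found.}
\end{displayquote}

For dissimilarities we lose a logarithmic factor near the baseline.

\begin{displayquote}
\emph{If the optimum of dissimilarity-HC is $\frac23+\eps=1-\delta$, a tree of value at least $\frac23+\frac{\eps}{18\ln(8/\eps)}$ and at least $1-22\sqrt\delta$ can be found in polynomial time.}
\end{displayquote}

These losses cannot be avoided.

\begin{displayquote}
\emph{Under the Unique Games Conjecture (UGC), both bounds for dissimilarity-HC are optimal up to constant factors. Under the Small-Set Expansion Hypothesis (SSEH), so is the bound $1-2\sqrt\delta$ for similarity-HC.}
\end{displayquote}

The usual method for gaining over a random solution \citep{CW} loses a factor $\log(1/\eps)$, and the main work is to avoid this loss for similarities. We take a solution of a semidefinite programming (SDP) hierarchy with small global correlation and write its value as a sum of two terms, one coming from the marginals and one from the covariances. Independent sampling recovers the first term in full. For the second we apply random hyperplanes at \emph{all} levels of the tree. The resulting payoff of a pair lies above its tangent line at correlation zero, so we recover a fixed fraction of the second term (Section~\ref{sec:sim}). For dissimilarities, we show that the advantage of the best tree is within a constant factor of the advantage of the best cut. For nearly perfect instances we round a Max-Cut SDP with margins that depend on the degrees (Section~\ref{sec:dis}).

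Our bounds imply both main theorems of \citet{CCN}, with ratios $0.48$ and $0.672$. We do not determine the optimal worst-case ratios, and we do not improve the ratios $0.585$ and $0.74$, which remain numerically stronger for intermediate values of $\OPT$. For similarities, our guarantee exceeds $\max\{\frac13,0.585\,\OPT\}$ whenever $\frac13<\OPT\le0.71$ or $\OPT\ge0.96$.

\paragraph{Further Related Work.}
Intermediate ratios of $0.4246$ and $0.716$ were obtained by \citet{Ahmadian} and \citet{RS21}. \citet{NYA} proposed the advantage over a random tree as a measure of quality and evaluated algorithms by it experimentally. For constraint satisfaction this measure goes back to \citet{HV}. Hardness of approximation is known for similarities under SSEH \citep{Ahmadian} and for dissimilarities under UGC \citep{CGL}. Our lower bound for similarities is taken from the proof of \citet{Ahmadian}. A proof of UGC has been announced \citep{OpenAI}; we keep it as a stated hypothesis.

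We use several known tools. The view of the objective through triplets, and the probability that a cut separates one point of a triplet from the other two, are from \citet{CCN}. Constant-size sketches of trees are due to \citet{Vainstein}, and conditioning to reduce global correlation is due to \citet{BRS} and \citet{RT}. The latter paper also gives a $1-O(\sqrt\delta)$ guarantee for bisections, of which our guarantee for nearly perfect similarity instances is a hierarchical analogue. Spreading constraints come from \citet{ENRS} and were brought to HC by \citet{RP} and \citet{CC}. Truncated Gaussian rounding is due to \citet{FL} and \citet{CW}. Leaving points near a hyperplane undecided resembles the Max-Cut algorithm of \citet{Trevisan}.

\section{Notations and Basics}

\paragraph{Notations.}
The set of datapoints is $V$, with $n=|V|\ge3$. The weights are nonnegative and $\sum_{i<j}w_{ij}=1$. For a set $F$ of pairs, $w(F)$ is its total weight. We write $\OPT$ for the maximum of the objective under discussion. For a tree $T$, let $d_T(i,j)=(|T_{ij}|-2)/(n-2)$ for $i\ne j$, and $d_T(i,i)=0$. We write $ij|k$ when $k\notin T_{ij}$, so that $1-d_T(i,j)$ is the fraction of points $k\neq i,j$ with $ij|k$. Finally, let
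\[
M_{ij}=w_{ij}-\tbinom n2^{-1},\qquad \gain(S)=\sum_{i\in S,\ j\notin S}M_{ij}.
\]
Note that $\sum_{i<j}M_{ij}=0$ and $\sum_{i<j}|M_{ij}|\le2$.

To \emph{peel} a point is to split it off from the current cluster. A \emph{random tree} on a set is any fixed tree with its leaves permuted uniformly at random. Our algorithms are randomized and their guarantees hold in expectation. Instances of bounded size are solved by exhaustive search. As usual, we ignore the exponentially small errors in solving SDPs.

\begin{observation}[\citealp{Dasgupta}]\label{obs:clique}
In every tree with $m$ leaves, the average of $|T_{ij}|$ over all pairs is $2(m+1)/3$. Consequently
\[
\disv(T)-\tfrac23=\tfrac13-\simv(T)=\sum_{i<j}M_{ij}\,d_T(i,j).
\]
\end{observation}

\begin{observation}\label{obs:levels}
Let $d$ be an ultrametric with values in $[0,1]$, with zero distances allowed, for example $d_T$. Then $d(a,b)\le t$ is an equivalence relation for each $t$, and $1-d(a,b)=\int_0^1\one\{d(a,b)\le t\}\,dt$. Hence the matrix $1-d$ is positive semidefinite. Moreover, choosing $t$ uniformly and tossing a fair coin for each class gives a cut that separates $a$ and $b$ with probability $d(a,b)/2$. In particular, $\disv(T)-\frac23\le2\max_S\gain(S)$ for every $T$.
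\end{observation}

\begin{observation}\label{obs:path}
For every tree $T$ and $0<\lambda\le\frac12$ there is a partition $V=U\cup R\cup H$ with $|U|<\lambda n\le|U\cup R|$ such that
\begin{itemize}
\item every pair that avoids $U$ has $n-|T_{ij}|\ge|U|$;
\item every pair inside $R$ or inside $H$ has $n-|T_{ij}|\ge|U\cup R|$.
\end{itemize}
Indeed, walk down from the root, always into the larger child, until at least $\lambda n$ points have been left behind. Let $R\cup H$ be the last cluster that was split, with $|R|\le|H|$.
\end{observation}

A distribution over cuts of $V$ defines a tree by \emph{repeated cutting}. Draw independent cuts, and let each one split every current cluster that it crosses. Once all clusters have at most two points, split the remaining pairs.

\begin{lemma}\label{lem:repeat}
Suppose one cut separates $i$ and $j$ with probability $p_{ij}$, and $p_{ij}+p_{ik}+p_{jk}\ge1/\mathrm{poly}(n)$ for all triplets. Then repeated cutting takes expected polynomial time, and
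\[
\Prob[ij|k]=1-\frac{2p_{ij}}{p_{ij}+p_{ik}+p_{jk}}.
\]
\end{lemma}
\begin{proof}
A cut that splits a triplet separates exactly two of its pairs, so it occurs with probability $(p_{ij}+p_{ik}+p_{jk})/2$. This bounds the running time. We have $k\in T_{ij}$ exactly when the first cut that splits the triplet separates $i$ from $j$.
\end{proof}

\section{Hard Instances for Polynomial-Time Algorithms}\label{sec:hard}
We begin with the limits on what any efficient algorithm can achieve.

\begin{theorem}\label{thm:hard}
There are absolute constants $C_0,c_0>0$ such that, for all sufficiently small $\eps,\delta>0$, it is NP-hard to distinguish:
\begin{enumerate}
\item[(i)] $\OPT\ge\frac23+\eps$ from $\OPT\le\frac23+C_0\eps/\ln(1/\eps)$ for dissimilarity-HC, assuming UGC;
\item[(ii)] $\OPT\ge1-\delta$ from $\OPT\le1-c_0\sqrt\delta$ for dissimilarity-HC, assuming UGC;
\item[(iii)] $\OPT\ge1-\delta$ from $\OPT\le1-c_0\sqrt\delta$ for similarity-HC, assuming SSEH.
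\end{enumerate}
\end{theorem}

Part (iii) is contained in the proof of Theorem~4.1 of \citet{Ahmadian}, which builds on \citet{RST}. For every $q$ and every small $\eps'$, they show that it is hard to distinguish $\max_T\sum w_{ij}(1-|T_{ij}|/n)\ge1-\frac1q-\eps'-o(\eps')$ from $\max_T\sum w_{ij}(1-|T_{ij}|/n)\le1-\Omega(\sqrt{\eps'})$. Take $\eps'=\delta/4$ and $q\ge1/\eps'$.

For (i) and (ii) we use two results on weighted Max-Cut, with cuts measured as a fraction of the total weight. Under UGC, for all small $\eps,\delta>0$, it is NP-hard to distinguish
\begin{itemize}
\item a maximum cut of at least $\frac12+\eps$ from one of at most $\frac12+O(\eps/\ln(1/\eps))$ \citep{KO};
\item a maximum cut of at least $1-\delta$ from one of at most $1-\Omega(\sqrt\delta)$ \citep{KKMO,MOO}.
\end{itemize}

\paragraph{Construction of the hard instance.}
Round the weights of a Max-Cut instance to polynomially bounded integers, which changes cut values by $o(1)$. Replace each vertex by as many copies as its weighted degree, and spread the weight of each edge evenly over the pairs of copies of its endpoints. A cut of the new graph has the expected value of a random cut of the old one, so the maximum cut is unchanged. Finally, take two disjoint copies of the result and normalize the weights. The graph is now regular, and some maximum cut is a bisection, because we may use complementary cuts in the two copies. Let $\chi$ be the value of this cut.

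The next two lemmas bound the dissimilarity optimum in terms of $\chi$. Their proofs are in Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:yes}
In the above instance, $\OPT\ge\frac13+\frac23\chi-o(1)$.
\end{lemma}

\begin{lemma}\label{lem:no}
In the above instance, $\OPT\le\frac23+8(\chi-\frac12)$ and $\OPT\le1-\frac1{16}(1-\chi)$.
\end{lemma}

Applying these lemmas to the first Max-Cut gap, with $2\eps$ in place of $\eps$, proves (i). Applying them to the second gap proves (ii).

Our algorithm for similarities will have an arbitrarily small constant additive error. Some such error is necessary, as we also prove in Appendix~\ref{app:hard}.

\begin{proposition}\label{prop:additive}
Assume UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For no constant $c>0$ does a polynomial-time algorithm achieve $\E[\simv(T)]-\frac13\ge c\,(\OPT-\frac13)$ on all instances.
\end{proposition}

\section{Optimal Gains over Average-Linkage for Similarity-HC}\label{sec:sim}

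\subsection{SDP relaxation over sketches}
Fix $0<\gamma\le\frac15$ and assume $n\ge1/\gamma$. A \emph{sketch} consists of a rooted binary tree $\tau$ with leaf set $[q]$, where $q\le3/\gamma$, and a probability vector $\mu$ on $[q]$ whose entries are positive multiples of $1/n$ and at most $2\gamma$. There are $n^{O(1/\gamma)}$ sketches. Let $\tau_{ab}$ be the smallest cluster of $\tau$ containing $a$ and $b$, with $\tau_{aa}=\{a\}$. Define
\[
K(a,a)=1,\qquad K(a,b)=1-\mu(\tau_{ab})\quad\text{for }a\ne b.
\]
Then $1-K$ is an ultrametric, so $K$ is positive semidefinite. A labeling $X:V\to[q]$ is \emph{feasible} if each label $a$ is used exactly $\mu(a)n$ times. The following variant of a lemma of \citet{Vainstein} is proved in Appendix~\ref{app:sim}.

\begin{lemma}\label{lem:sketch}
Some sketch has a feasible labeling with $\sum_{i<j}w_{ij}K(X_i,X_j)\ge\OPT-4\gamma$.
\end{lemma}

We relax the search for this labeling by the Lasserre hierarchy with cardinality constraints, as in \citet{RT}. We need only its standard properties. A level-$\ell$ solution can be computed in time $(nq)^{O(\ell)}$, and it provides consistent distributions for the labels of every $\ell$ points. Conditioning on the labels of $t$ points gives a solution of level $\ell-t$. In every solution of level at least $2$, the covariance matrix of the indicators $\one\{X_v=a\}$ is positive semidefinite, and the marginals $\mu_v$ satisfy $\sum_v\mu_v=n\mu$. We maximize $\sum_{i<j}w_{ij}\,\widetilde\E\,K(X_i,X_j)$, where $\widetilde\E$ is expectation under the local distributions.

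For such a solution we separate the contribution of the marginals from the rest:
\begin{equation}\label{eq:split}
\widetilde\E\,K(X_i,X_j)=\alpha_{ij}+\rho_{ij},\qquad\text{where}\quad\alpha_{ij}=\sum_{a,b}\mu_i(a)\mu_j(b)K(a,b).
\end{equation}

\begin{lemma}\label{lem:rho}
The matrix $\rho$ is positive semidefinite, $\rho_{ii}\le1-1/q$, and $\rho_{ij}\ge-\frac12$.
\end{lemma}
\begin{proof}
Write $K(a,b)=\sum_sf_s(a)f_s(b)$. Then $\rho_{ij}=\sum_s\mathrm{Cov}(f_s(X_i),f_s(X_j))$, which is positive semidefinite. Since $K\ge0$, we have $\rho_{ii}=1-\alpha_{ii}\le1-\sum_a\mu_i(a)^2\le1-1/q$.

By Observation~\ref{obs:levels}, it suffices to prove the last claim when $K$ indicates membership in the same class of a partition. Suppose $X_i$ and $X_j$ lie in a given class with probabilities $p$ and $p'$. Both lie in it with probability at least $(p+p'-1)_+$, and
\[
pp'-(p+p'-1)_+\le(p+p')/4.
\]
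Indeed, if $p+p'\le1$ the left side is at most $(p+p')^2/4$, and otherwise it equals $(1-p)(1-p')\le\frac14$. Summing over the classes gives $-\rho_{ij}\le\frac12$.
\end{proof}

Increasing the diagonal of $\rho$ to $1$ therefore gives unit vectors $\vv_i$ with $\vv_i\cdot\vv_j=\rho_{ij}$ for $i\ne j$. Their angles $\theta_{ij}=\arccos\rho_{ij}$ are at least $\sqrt{2/q}$.

\subsection{Combining two roundings to beat the baseline}
We build one tree for each term of \eqref{eq:split}. Let $\nu_w$ be the distribution of a uniformly chosen endpoint of a pair drawn from $w$. Let $\nu$ be the average of $\nu_w$ and the uniform distribution on $V$.

\begin{algorithm}[h]
\caption{Marginals or Covariances}\label{alg:sim}
\begin{algorithmic}[1]
\State \textbf{input:} similarity weights $\{w_{ij}\}$ and a parameter $\gamma$.
\For{every sketch $(\tau,\mu)$}
\State Solve the relaxation at level $r+2$, where $r=\lceil\gamma^{-2}\ln q\rceil$.
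\State Draw $t\in\{0,\dots,r-1\}$ uniformly, and draw $t$ points independently from $\nu$.
\State Sample the labels of these points from the solution, and condition on them.
\State Draw $Y_v\sim\mu_v$ independently for all $v\in V$.
\State Obtain $T^{(1)}$ from $\tau$ by replacing each leaf $a$ with any tree on $\{v:Y_v=a\}$.
\State Obtain $T^{(2)}$ by repeated cutting of the vectors $\vv_i$ with random hyperplanes through $0$.
\EndFor
\State Return the best tree found.
\end{algorithmic}
\end{algorithm}

In $T^{(1)}$, empty subtrees are deleted and nodes with one child are contracted.

\begin{theorem}\label{thm:sim}
For every $\eta\in(0,\frac12]$, Algorithm~\ref{alg:sim} with $\gamma=\eta/5$ runs in time $n^{O(\eta^{-2}\log(1/\eta))}$ and returns a tree with
\[
\E[\simv(T)]\ \ge\ \frac13+\frac{8}{8+9\pi}\Big(\OPT-\frac13\Big)-\eta.
\]
\end{theorem}

Since $8/(8+9\pi)>0.2205$, taking $\eta=\eps/2000$ gives value $\frac13+0.22\,\eps$ whenever $\OPT\ge\frac13+\eps$.

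\subsection{Analysis (Proof of Theorem~\ref{thm:sim})}
Consider the iteration for the sketch of Lemma~\ref{lem:sketch}. Let $\alpha$ and $\rho$ refer to the conditioned solution, and put
\[
A=\E\sum_{i<j}w_{ij}\alpha_{ij},\qquad B=\E\sum_{i<j}w_{ij}\rho_{ij},
\]
with expectations over the conditioning. Conditioning preserves the objective on average, so
\begin{equation}\label{eq:AB}
A+B\ge\OPT-4\gamma.
\end{equation}

\begin{lemma}\label{lem:global}
If $i\sim\nu_w$ and $k$ is independent and uniform in $V$, then $\E|\rho_{ik}|\le2\gamma$, where the expectation includes the conditioning.
\end{lemma}
\begin{proof}
For any points $i_1,\dots,i_r,k$, the chain rule for mutual information gives
\[
\sum_{t=0}^{r-1}I(X_{i_{t+1}};X_k\mid X_{i_1},\dots,X_{i_t})\le\ln q.
\]
So after conditioning, the expected value of $I(X_i;X_k)$ is at most $\gamma^2$ for independent $i,k\sim\nu$. For the distribution in the lemma it is therefore at most $4\gamma^2$. Since $0\le K\le1$, the quantity $|\rho_{ik}|$ is at most the total variation distance between the law of $(X_i,X_k)$ and the product of its marginals. By Pinsker's inequality this is at most $\sqrt{I(X_i;X_k)/2}$. Jensen's inequality finishes the proof.
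\end{proof}

\begin{lemma}\label{lem:T1}
$\E[\simv(T^{(1)})]\ge A-4\gamma$.
\end{lemma}
\begin{proof}
Fix the conditioned solution. Every $k\in T^{(1)}_{ij}$ has $Y_k\in\tau_{Y_iY_j}$. By independence and $\sum_k\mu_k=n\mu$,
\[
\E|T^{(1)}_{ij}|\le2+n\,\E\,\mu(\tau_{Y_iY_j})\le2+n(1-\alpha_{ij}+2\gamma),
\]
where the term $2\gamma$ accounts for the case $Y_i=Y_j$. Now use $\simv(T)\ge\sum_{i<j}w_{ij}(1-|T_{ij}|/n)$ and $2/n\le2\gamma$.
\end{proof}

The second tree relies on the following inequality, which says that the payoff of repeated hyperplanes lies above its tangent at $\rho=0$. Let $\kappa=8/(9\pi)$.

\begin{lemma}\label{lem:tangent}
If $-\frac12\le\rho\le1$ and $\theta=\arccos\rho$, then $\dfrac{\pi-\theta}{\pi+\theta}\ge\dfrac13+\kappa\rho$.
\end{lemma}
\begin{proof}
With $s=\arcsin\rho$ we have
\[
\frac{\pi-\theta}{\pi+\theta}=\frac13+\kappa\cdot\frac{s}{1-2s/(3\pi)}.
\]
For $s\ge0$ the last fraction is at least $s\ge\rho$. For $s=-x$ with $0<x\le\pi/6$, we need $\sin x\ge x/(1+2x/(3\pi))$. Since $\sin x\ge x(1-x^2/6)$, it suffices that $\frac{2}{3\pi}\ge\frac x6+\frac{x^2}{9\pi}$. The left side exceeds $0.2$, and the right side is below $0.1$.
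\end{proof}

\begin{lemma}\label{lem:T2}
$\E[\simv(T^{(2)})]\ge\frac13+\kappa B-4\gamma$.
\end{lemma}
\begin{proof}
Fix the conditioned solution and a triplet, and let $\theta=\theta_{ij}$ and $\phi=\theta_{ik}+\theta_{jk}\ge\theta$. A random hyperplane separates two vectors with probability proportional to their angle \citep{GW}. Lemma~\ref{lem:repeat} therefore gives
\[
\Prob[ij|k]=\frac{\phi-\theta}{\phi+\theta}=\frac{\pi-\theta}{\pi+\theta}-\frac{2\theta}{\phi+\theta}\cdot\frac{\pi-\phi}{\pi+\theta}.
\]
Here $2\theta\le\phi+\theta$, and $\pi-\phi=\arcsin\rho_{ik}+\arcsin\rho_{jk}\le\frac\pi2(|\rho_{ik}|+|\rho_{jk}|)$. By Lemmas~\ref{lem:rho} and~\ref{lem:tangent},
\[
\Prob[ij|k]\ge\frac13+\kappa\rho_{ij}-\frac{|\rho_{ik}|+|\rho_{jk}|}{2}.
\]
Average over $k\ne i,j$, over pairs drawn from $w$, and over the conditioning. By Lemma~\ref{lem:global}, the last term contributes at most $\frac n{n-2}\cdot2\gamma\le4\gamma$.
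\end{proof}

Let $c=\kappa/(1+\kappa)=8/(8+9\pi)$, so that $(1-c)\kappa=c$. By Lemmas~\ref{lem:T1} and~\ref{lem:T2} and by \eqref{eq:AB}, the better of the two trees has expected value at least
\[
c\,(A-4\gamma)+(1-c)\Big(\frac13+\kappa B-4\gamma\Big)=\frac13+c\Big(A+B-\frac13\Big)-4\gamma\ge\frac13+c\Big(\OPT-\frac13\Big)-5\gamma.
\]
The running time is dominated by solving $n^{O(1/\gamma)}$ relaxations of level $O(\gamma^{-2}\log(1/\gamma))$. This proves Theorem~\ref{thm:sim}. \qed

\subsection{Nearly perfect instances}
When $\OPT$ is close to $1$, a basic SDP suffices. Its variables are vectors $\vv_i\in\mathbb R^n$, and we write $D_{ij}=\|\vv_i-\vv_j\|^2$.
\begin{equation}\label{eq:sdp}\tag{Triplet-SDP}
\begin{aligned}
&\text{minimize}&&\sum_{i<j}w_{ij}D_{ij}\\
&\text{subject to}&&\sum_{k\in S}(D_{ij}+D_{ik}+D_{jk})\ge|S|(|S|+1)&&\forall\,i\ne j,\ S\subseteq V\setminus\{i,j\},\\
&&&D_{ij}\le n&&\forall\,i,j.
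\end{aligned}
\end{equation}
A violated constraint can be found by sorting. To round, translate the vectors so that one of them is $0$. Apply repeated cutting with the cuts $\{i:\vv_i\cdot\mathbf g\le b\}$, where $\mathbf g$ is a uniform unit vector and $b$ is uniform in $[-\sqrt n,\sqrt n]$.

\begin{theorem}\label{thm:simnear}
If $\OPT=1-\delta$, this polynomial-time algorithm returns a tree with $\E[\simv(T)]\ge1-2\sqrt\delta$.
\end{theorem}
\begin{proof}
Let $T^*$ be optimal. By Observation~\ref{obs:levels}, $D=(n-2)d_{T^*}$ is realized by vectors. For each triplet, the two largest values of $D$ equal $|T^*_{ijk}|-2$, where $T^*_{ijk}$ is the smallest cluster containing the triplet. For fixed $i,j$ these clusters are nested, so the $m$-th smallest of them over $k\in S$ has at least $m+2$ points. Thus $D$ is feasible, and the SDP optimum is at most $(n-2)\delta$.

Now let $D$ be an optimal solution and fix $i,j$. Let $x_1\le\dots\le x_{n-2}$ be the values of $D_{ij}+D_{ik}+D_{jk}$. The constraints say that all partial sums of $x_m-2m$ are nonnegative, and in particular $x_1\ge2$. The function $\psi(x)=(2x)^{-1/2}$ is convex and decreasing, so
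\[
\sum_m\big(\psi(x_m)-\psi(2m)\big)\le\sum_m\psi'(x_m)(x_m-2m)\le0.
\]
The last step is summation by parts, since $-\psi'(x_m)$ is positive and nonincreasing in $m$. Hence $\sum_m\psi(x_m)\le\sum_m\frac1{2\sqrt m}\le\sqrt{n-2}$.

One cut separates $i$ and $j$ with probability $p\sqrt{D_{ij}}$, where $p\ge1/\mathrm{poly}(n)$ does not depend on the pair. The sides of a triangle satisfy $(\ell_1+\ell_2+\ell_3)^2\ge2(\ell_1^2+\ell_2^2+\ell_3^2)$. By Lemma~\ref{lem:repeat},
\[
\E|T_{ij}|-2\le2\sqrt{D_{ij}}\sum_m\psi(x_m)\le2\sqrt{(n-2)D_{ij}}.
\]
Therefore $1-\E[\simv(T)]\le2\sum_{i<j}w_{ij}\sqrt{D_{ij}/(n-2)}\le2\sqrt\delta$, by concavity.
\end{proof}

\section{Optimal Gains over Average-Linkage for Dissimilarity-HC}\label{sec:dis}
Lemma~\ref{lem:tangent} bounds the similarity payoff from below, and so it is of no help for dissimilarities. By Theorem~\ref{thm:hard}, no substitute for it can exist under UGC. This section gives algorithms that match the lower bounds of that theorem.

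\subsection{The ``Cut, then Split or Peel'' Algorithm}
A cut with positive gain need not be a good top split, because the two sides may differ in size. We correct for this by sometimes peeling the smaller side instead.

\begin{algorithm}[h]
\caption{Cut, then Split or Peel}\label{alg:dis}
\begin{algorithmic}[1]
\State \textbf{input:} dissimilarity weights $\{w_{ij}\}$.
\State Find unit vectors maximizing $\sigma=-\sum_{i<j}M_{ij}\,\vv_i\cdot\vv_j$. If $\sigma=0$, return a random tree.
\State Let $\bar\sigma=\min\{\sigma,\frac13\}$ and $L=\sqrt{2\ln(8/\bar\sigma)}$.
\State Draw a standard Gaussian vector $\mathbf g$, and let $y_i$ be $z_i=\vv_i\cdot\mathbf g$ truncated to $[-L,L]$.
\State Put each $i$ in $S$ independently with probability $(1+y_i/L)/2$.
\State If $\gain(S)\le0$, return a random tree.
\State Replace $S$ by its complement if needed, so that $s=|S|$ is at most $s'=n-s$.
\State With probability $p=\frac{2(s'-s)}{3s'}$, peel $S$ in random order and use a random tree on $V\setminus S$.
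\State Otherwise, split $V$ into $S$ and $V\setminus S$ and use random trees on both sides.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:dis}
If $\OPT=\frac23+\eps$ with $\eps>0$, Algorithm~\ref{alg:dis} returns a tree with
\[
\E[\disv(T)]\ge\frac23+\frac{\eps}{18\ln(8/\eps)}.
\]
\end{theorem}

\subsection{Analysis (Proof of Theorem~\ref{thm:dis})}

\begin{lemma}\label{lem:cut}
Given $S$, the tree returned satisfies $\E[\disv(T)]\ge\frac23+\frac13\gain(S)$.
\end{lemma}
\begin{proof}
This is clear if $\gain(S)\le0$. Otherwise, Observation~\ref{obs:clique} gives the following values of $\E|T_{ij}|$.
\begin{center}
\begin{tabular}{l|ccc}
&inside $S$&inside $V\setminus S$&across\\\hline
split&$2(s+1)/3$&$2(s'+1)/3$&$n$\\
peel&$s'+2(s+1)/3$&$2(s'+1)/3$&$n-(s-1)/2$
\end{tabular}
\end{center}
Our choice of $p$ makes the first two columns equal on average. Since $p\le\frac23$ and $s\ge1$, the third column exceeds them by at least
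\[
n-\frac{s-1}3-\frac{2(s'+1)}3=\frac{n+s-1}{3}\ge\frac{n-2}3.
\]
The claim follows from Observation~\ref{obs:clique} and $\sum_{i<j}M_{ij}=0$.
\end{proof}

Together with Observation~\ref{obs:levels}, this shows that $\OPT-\frac23$ lies between $\frac13\max_S\gain(S)$ and $2\max_S\gain(S)$. It remains to find a good cut, for which we follow \citet{CW}.

\begin{lemma}\label{lem:CW}
$\E[\gain(S)]\ge\eps/(6\ln(8/\eps))$.
\end{lemma}
\begin{proof}
For an optimal tree $T^*$, the Gram matrix $1-d_{T^*}$ is feasible and has value $\eps\le\frac13$. Hence $\bar\sigma\ge\eps$.

Write $y_i=az_i+r_i$, where $a=\E[y_iz_i]=\Prob[|z_i|\le L]\ge1-e^{-L^2/2}=1-\bar\sigma/8$. The remainder $r_i$ is a function of $z_i$ that is orthogonal to $z_i$, so it is orthogonal to every $z_j$. It satisfies
\[
\E r_i^2\le\E(y_i-z_i)^2=2\int_0^\infty u^2\,\frac{e^{-(L+u)^2/2}}{\sqrt{2\pi}}\,du\le e^{-L^2/2}=\frac{\bar\sigma}8.
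\]
Thus $|\E[y_iy_j]-a^2\,\vv_i\cdot\vv_j|\le\bar\sigma/8$. Given $\mathbf g$, the cut separates $i$ and $j$ with probability $(1-y_iy_j/L^2)/2$. Using $\sum_{i<j}|M_{ij}|\le2$ and $a^2\ge\frac{11}{12}$, we get
\[
\E[\gain(S)]\ge\frac{a^2\sigma-\bar\sigma/4}{2L^2}\ge\frac{\bar\sigma}{3L^2}=\frac{\bar\sigma}{6\ln(8/\bar\sigma)}\ge\frac{\eps}{6\ln(8/\eps)}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:cut} and~\ref{lem:CW} prove Theorem~\ref{thm:dis}. \qed

\subsection{The ``Peel the Margin'' Algorithm}
A nearly perfect instance need not have a nearly perfect cut. The optimal tree may first remove a few points that touch most of the weight, and its first large split may be very unbalanced. Our algorithm guesses the sizes involved and peels points whose Gaussian projection is small compared with a suitable margin.

We use a standard covering step. Given an integer $k$, let $\textsc{Cover}(k)$ solve the linear program
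\[
\min\sum_{i<j}w_{ij}\xi_{ij}\quad\text{subject to}\quad x_i+x_j+\xi_{ij}\ge1,\quad\sum_ix_i\le k,\quad x,\xi\ge0,
\]
and return $\{i:x_i\ge\frac13\}$. This set has at most $3k$ points. A pair that avoids it has $\xi_{ij}>\frac13$. So the pairs that avoid it weigh at most three times as much as the pairs that avoid any given set of $k$ points.

\begin{algorithm}[h]
\caption{Peel the Margin}\label{alg:margin}
\begin{algorithmic}[1]
\State \textbf{input:} dissimilarity weights $\{w_{ij}\}$, a real $\lambda>0$, and integers $0\le k_1<k_2\le n$.
\State Let $P=\textsc{Cover}(k_1)$ and $Z=\textsc{Cover}(k_2)$.
\State Let $F$ be the set of pairs that avoid $P$ and meet $Z$.
\State If $w(F)=0$, peel $P$, complete the tree arbitrarily, and return it.
\State Let $\deg(v)$ be the weight of the pairs of $F$ containing $v$, and set $m_v=\lambda n\big(\frac{\one\{v\in Z\}}{k_2}+\frac{\deg(v)}{w(F)}\big)$.
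\State Find unit vectors minimizing $\Sigma=\sum_{\{i,j\}\in F}w_{ij}\,\|\vv_i+\vv_j\|^2/(m_i+m_j)$.
\State Draw a standard Gaussian vector $\mathbf g$. Let $z_i=\vv_i\cdot\mathbf g$ and $Q=\{i:|z_i|<m_i\}$.
\State Peel $P\cup Q$, split the other points by the sign of $z_i$, and complete the tree arbitrarily.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:disnear}
If $\OPT=1-\delta$, a tree with $\E[\disv(T)]\ge1-22\sqrt\delta$ can be found in polynomial time, by running Algorithm~\ref{alg:margin} with polynomially many choices of its parameters.
\end{theorem}

\subsection{Analysis (Proof of Theorem~\ref{thm:disnear})}
If $\delta=0$, the pairs of positive weight form a bipartite graph, and we find a perfect top split directly. Otherwise $\delta$ is at least $1/n$ times the smallest positive weight. So polynomially many powers of $1.1$ include a value $\lambda\in[\sqrt\delta,1.1\sqrt\delta]$. We try all of them, with all $k_1,k_2$, and keep the best tree. We may assume $n\ge17$, and also $\lambda\le\frac12$, since otherwise the claim is trivial.

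Apply Observation~\ref{obs:path} to an optimal tree $T^*$, and consider the run with $k_1=|U|<\lambda n$ and $k_2=|U\cup R|\ge\lambda n$. Let $W_1$ be the weight of the pairs that avoid $U$, and $W_2$ the weight of the pairs inside $R$ or inside $H$. Since $\sum_{i<j}w_{ij}(n-|T^*_{ij}|)\le\lambda^2n$, we have
\begin{equation}\label{eq:W}
k_1W_1\le\lambda^2n,\qquad k_2W_2\le\lambda^2n.
\end{equation}
The covering step now gives $|P|\le3\lambda n$ and $k_1w(F)\le3k_1W_1\le3\lambda^2n$. It also shows that the pairs avoiding $Z$ weigh at most $3W_2\le3\lambda$. If $w(F)=0$, take $Q=\emptyset$ in the final calculation below and skip the next two lemmas.

\begin{lemma}\label{lem:Sigma}
$\Sigma\le16\lambda$ and $\E|Q|\le4\lambda n$.
\end{lemma}
\begin{proof}
Assign one unit vector to the points of $R$ and its negative to all other points. A pair contributes at most $4w_{ij}/(m_i+m_j)$, and it contributes only if it meets $U$ or lies inside $R$ or $H$. The pairs of $F$ that meet $U$ contribute at most
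\[
4\sum_{v\in U:\,\deg(v)>0}\frac{\deg(v)}{m_v}\le\frac{4k_1w(F)}{\lambda n}\le12\lambda.
\]
Every pair of $F$ meets $Z$, so it has $m_i+m_j\ge\lambda n/k_2$. By \eqref{eq:W}, the remaining pairs contribute at most $4W_2k_2/(\lambda n)\le4\lambda$.

For the second claim, $\sum_vm_v\le\lambda n(3+2)$ and $\Prob[|z_v|<m_v]\le\sqrt{2/\pi}\,m_v\le0.8\,m_v$.
\end{proof}

Say that a pair of $F$ \emph{fails} if neither endpoint is in $Q$ and $z_i,z_j$ have the same sign.

\begin{lemma}\label{lem:fail}
The expected weight of the failing pairs is at most $\Sigma/\sqrt\pi$.
\end{lemma}
\begin{proof}
Fix a pair, and let $a=\|\vv_i+\vv_j\|^2$ and $m=m_i+m_j$. The variables $z_+=z_i+z_j$ and $z_-=z_i-z_j$ are independent centered Gaussians, with variances $a$ and $4-a$. Failure implies $|z_+|\ge m$ and $|z_-|\le|z_+|$.

If $a\le2$, then $\Prob[|z_-|\le x]\le x/\sqrt\pi$ for all $x\ge0$. The failure probability is then at most
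\[
\frac{\E\big[|z_+|\,\one\{|z_+|\ge m\}\big]}{\sqrt\pi}\le\frac{a}{m\sqrt\pi}.
\]
If $a>2$, it is at most $\E|z_+|/m=\sqrt{2a/\pi}/m\le a/(m\sqrt\pi)$. Now sum over $F$.
\end{proof}

Every pair that meets $P$, and every pair of $F$ that does not fail, has $n-|T_{ij}|\le|P\cup Q|$. Every other pair either avoids $Z$ or fails. Hence, for $n\ge17$,
\[
1-\E[\disv(T)]\le\frac{n}{n-2}\,(3\lambda+4\lambda)+3\lambda+\frac{16\lambda}{\sqrt\pi}\le20\lambda\le22\sqrt\delta.
\]
This proves Theorem~\ref{thm:disnear}. \qed

\section{Conclusion - Discussion}
For a constant $x$, let $s_{\simv}(x)$ be the supremum of the values that a randomized polynomial-time algorithm can guarantee on all similarity instances with $\OPT\ge x$. Define $s_{\disv}(x)$ in the same way. Our results combine as follows.

\begin{corollary}
Assume UGC, SSEH and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For all $\eps,\delta>0$ for which the argument lies between the baseline and $1$,
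\begin{align*}
s_{\simv}(\tfrac13+\eps)&=\tfrac13+\Theta(\eps),&s_{\simv}(1-\delta)&=1-\Theta(\sqrt\delta),\\
s_{\disv}(\tfrac23+\eps)&=\tfrac23+\Theta\big(\eps/\log(1/\eps)\big),&s_{\disv}(1-\delta)&=1-\Theta(\sqrt\delta),
\end{align*}
with absolute implied constants.
\end{corollary}
\begin{proof}
The lower bounds on $s_{\simv}$ and $s_{\disv}$ are Theorems~\ref{thm:sim}, \ref{thm:simnear}, \ref{thm:dis} and~\ref{thm:disnear}. The first upper bound is trivial. The others follow from Theorem~\ref{thm:hard} when $\eps$ and $\delta$ are small. For larger values they follow, after adjusting the constants, because both functions are nondecreasing and at most $x$.
\end{proof}

So whenever some tree beats the worst-case guarantee of Average-Linkage by a constant, an efficient algorithm does too, and we know by how much. What remains open is the exact shape of the two curves, and with it the optimal worst-case ratios. Our constants are unlikely to be the best possible. In particular, Algorithm~\ref{alg:sim} uses the marginals and the covariances in separate trees, and a rounding that uses both in one tree may do better.

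\appendix
\section{Deferred Proofs of Section~\ref{sec:hard}}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
Split at the root along a bisection of value $\chi$, and use random trees on both halves. A pair that is cut has $d_T=1$. By Observation~\ref{obs:clique}, any other pair has $\E\,d_T=\frac{n-4}{3(n-2)}=\frac13-o(1)$. The expected value is therefore $\chi+\frac13(1-\chi)-o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
For every $y\in[-1,1]^V$, independent rounding gives a cut of expected value $(1-\sum_{i<j}w_{ij}y_iy_j)/2$. Hence $-\sum_{i<j}w_{ij}y_iy_j\le2(\chi-\frac12)$. Let $x\in\{\pm1\}^V$ represent a cut $S$, let $\bar x$ be its mean, and take $y_i=(x_i-\bar x)/2$. By regularity, $\sum_{i<j}w_{ij}(x_i+x_j)=2\bar x$, so
\[
\bar x^2-\sum_{i<j}w_{ij}x_ix_j=-4\sum_{i<j}w_{ij}y_iy_j\le8\big(\chi-\tfrac12\big).
\]
The cut separates at least a $(1-\bar x^2)/2$ fraction of all pairs. Thus
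\[
\gain(S)\le\frac12\Big(\bar x^2-\sum_{i<j}w_{ij}x_ix_j\Big)\le4\big(\chi-\tfrac12\big),
\]
and Observation~\ref{obs:levels} gives the first bound.

For the second bound, let $\beta=1-\chi$. Apply Observation~\ref{obs:path} with $\lambda=\frac18$ to any tree $T$, and let $u=|U|/n<\frac18$. By regularity, the pairs that meet $U$ weigh at most $2u$. If $u\ge\beta/4$, the pairs that avoid $U$ give
\[
1-\disv(T)\ge u(1-2u)\ge3\beta/16.
\]
Suppose instead that $u<\beta/4$. The cut $(R,V\setminus R)$ leaves weight at least $\beta$ uncut, so the pairs inside $R$ or inside $H$ weigh at least $\beta-2u\ge\beta/2$. Each of them has $n-|T_{ij}|\ge n/8$, so $1-\disv(T)\ge\beta/16$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:additive}]
Let $N=\binom n2$. Given dissimilarity weights $w$, define similarity weights $w'_{ij}=(1-w_{ij})/(N-1)$. They are nonnegative and sum to $1$, and $w'_{ij}-1/N=-M_{ij}/(N-1)$. By Observation~\ref{obs:clique}, every tree satisfies
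\[
\simv_{w'}(T)-\tfrac13=\frac{\disv_w(T)-\frac23}{N-1}.
\]
An algorithm as in the statement would thus find a tree of expected dissimilarity value $\frac23+c\eps$ whenever the optimum is at least $\frac23+\eps$. Repeating it gives a tree of value above $\frac23+c\eps/2$ with high probability. For small enough $\eps$, this decides the problem in Theorem~\ref{thm:hard}(i).
\end{proof}

\section{Deferred Proofs of Section~\ref{sec:sim}}\label{app:sim}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Let $T^*$ be optimal. Call a cluster \emph{big} if it has more than $\gamma n$ points, and \emph{small} otherwise. The leaves are small because $n\ge1/\gamma$. The minimal big clusters are disjoint, so there are fewer than $1/\gamma$ of them, and each has at most $2\gamma n$ points. There are fewer than $1/\gamma$ \emph{branching} clusters, meaning those with two big children. Every other big cluster has exactly one small child. These clusters form fewer than $2/\gamma$ maximal paths, because each path ends directly above a minimal big cluster or a branching cluster.

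We partition $V$ into \emph{groups}. Each minimal big cluster is a group. Along each path, from the top, we collect consecutive small children until they contain more than $\gamma n$ points or the path ends. Their union is a group, and the corresponding nodes of the path form a \emph{run}. Every group has at most $2\gamma n$ points. At most one group per path has $\gamma n$ points or fewer, so there are at most $3/\gamma$ groups.

The groups are the labels. Let $X_v$ be the group of $v$, and let $\mu$ record the relative sizes of the groups. To obtain $\tau$ from $T^*$, replace each minimal big cluster by a leaf. Replace each run by a single node, whose children are a leaf for its group and the subtree below the run. This node contains the same points as the top node of the run.

Suppose $X_i\ne X_j$. Then $T^*_{ij}$ either is a branching cluster or belongs to a run. In the first case it is also a cluster of $\tau$. In the second case, the top node of the run is a cluster of $\tau$, and it exceeds $T^*_{ij}$ only by points of one group. So $K(X_i,X_j)\ge1-|T^*_{ij}|/n-2\gamma$, and this also holds when $X_i=X_j$. Summing over the pairs gives
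\[
\sum_{i<j}w_{ij}K(X_i,X_j)\ge\frac{n-2}{n}\,\OPT-2\gamma\ge\OPT-4\gamma.\qedhere
\]
\end{proof}

\end{document}
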